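\documentclass[10pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{claim}[theorem]{Claim}
\newtheorem{definition}{Definition}[section]
\newcommand{\M}{\mathcal{M}}
\newcommand{\OPT}{\mathrm{OPT}}
\newcommand{\PoA}{\mathrm{PoA}}
\newcommand{\PPoA}{\mathrm{PPoA}}
\newcommand{\N}{\mathbb{N}}

\title{Local versus Strongly Local Coordination Mechanisms\\
for Weighted Completion Time}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We study scheduling games on unrelated machines whose social cost is the weighted sum of completion times. A local policy may inspect the processing times that its jobs have on all machines, while a strongly local policy sees only their processing times on its own machine. Cole, Correa, Gkatzelis, Mirrokni and Olver asked whether the extra information can lower the price of anarchy. We show that it cannot. Every local mechanism that guarantees a pure Nash equilibrium can be turned into a strongly local one with the same guarantee, losing only a factor $1+\epsilon$ in the pure price of anarchy. This holds with preemption, delays and randomization. For deterministic mechanisms without preemption or delays we obtain the exact value: every local mechanism has price of anarchy at least $4$, so Smith's rule is optimal. We also settle the price of anarchy of Smith's rule on related machines. It was known to lie between $e/(e-1)$ and $4$, and we prove that it equals $4$.
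\end{abstract}

\section{Introduction}

Minimizing the weighted sum of completion times is one of the oldest problems in scheduling. On a single machine it is solved by Smith's rule, which processes the jobs in increasing order of processing time over weight \cite{Smith}. With several machines the difficulty lies in the assignment, and in a decentralized system the assignment is made by the owners of the jobs. The designer can only announce how each machine will treat the jobs that choose it. Such a collection of policies is called a coordination mechanism \cite{CKN}, and it is judged by the quality of the equilibria that it induces.

A basic design question is how much a machine should know about its jobs. Azar et al.~\cite{Azar} distinguished \emph{strongly local} policies, which see only the processing times on their own machine, from \emph{local} policies, which see the whole processing-time vector of each of their jobs. A local policy can, for example, penalize a job that would run faster elsewhere. For the makespan this matters a great deal: the best price of anarchy of priority-list policies drops from $\Theta(m)$ to $\Theta(\log m)$ on $m$ machines. For the weighted sum of completion times, Cole et al.~\cite{Cole} designed strongly local policies with constant price of anarchy, and left open whether local policies can do better.

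In this paper we compare the two classes for this objective. We show that the additional information of local policies gives no advantage in the worst case, and we derive tight bounds for non-preemptive mechanisms.

\subsection{The Model}

Fix nonempty countable sets $W$ and $P$ of positive reals. The main cases are $W=P=\mathbb{Q}_{>0}$ and the case $W=P=\{1\}$ of \emph{unit jobs}. An \emph{instance} $G$ consists of a finite set $N\subset\N$ of jobs, named by their IDs, a set $[m]=\{1,\dots,m\}$ of machines, weights $w_j\in W$, and processing times $p_{ij}\in P\cup\{\infty\}$. Job $j$ is \emph{eligible} on machine $i$ if $p_{ij}<\infty$. Every job is eligible on some machine.

A \emph{mechanism} specifies, for every machine $i$ and every set $S$ of jobs eligible on it, the finite (expected) completion time $c_i(j,S)$ of each $j\in S$ when exactly the jobs of $S$ choose $i$. It is \emph{local} if $c_i(\cdot,S)$ depends only on $m$, on $i$, and on the IDs, weights and vectors $(p_{1l},\dots,p_{ml})$ of the jobs $l\in S$. It is \emph{strongly local} if $c_i(\cdot,S)$ depends only on $i$ and on the IDs, weights and processing times $p_{il}$ of the jobs $l\in S$. A strongly local mechanism is \emph{order-invariant} if it ignores $i$ and uses only the relative order of the IDs.

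Processing $S$ in some order, without interruption or idle time, gives an \emph{order vector} of completion times. We consider three increasingly general types of mechanisms. A mechanism is
\begin{itemize}
\item \emph{sequential} if $c_i(\cdot,S)$ is always an order vector;
\item \emph{deterministic} if $c_i(\cdot,S)$ always dominates an order vector, coordinatewise;
\item \emph{randomized} if $c_i(\cdot,S)$ always dominates a convex combination of order vectors.
\end{itemize}
The last two types allow preemption and delays. Indeed, any single-machine schedule dominates the order vector of its completion order, and any dominating vector is obtained by holding finished jobs back. Every mechanism in this paper is of one of these types. If all processing times are at least $p$, then any $r$ jobs on one machine have total completion time at least $pr(r+1)/2$. Hence, for all $T>0$,
\begin{equation}\label{eq:few}
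|\{j\in S: c_i(j,S)\le T\}|\le 2T/p.
\end{equation}

Each job chooses a machine on which it is eligible, and its cost is its completion time. The social cost of a profile is the weighted sum of these costs. We write $\OPT(G)$ for the smallest weighted sum of completion times of any schedule for $G$, and PNE for a pure Nash equilibrium.

\begin{definition}
The \emph{price of anarchy} $\PoA(\M)$ of a mechanism $\M$ is the supremum, over all instances $G$ and all mixed Nash equilibria, of the expected social cost divided by $\OPT(G)$. The \emph{pure price of anarchy} $\PPoA(\M)$ is the same supremum over PNE only. We say that $\M$ \emph{guarantees a PNE} if every instance has one.
\end{definition}

Our reduction applies to a local mechanism $\M$ that satisfies, for some $R<\infty$, one of the following:
\begin{enumerate}
\item[(a)] $\PoA(\M)\le R$;
\item[(b)] $\M$ guarantees a PNE and $\PPoA(\M)\le R$.
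\end{enumerate}

\subsection{Our Contribution}

Our main result, Theorem~\ref{thm:main}, turns a local mechanism satisfying (a) or (b) into a strongly local mechanism of the same type with pure price of anarchy at most $(1+\epsilon)R$. It preserves the guarantee of a PNE and the convergence of better-response dynamics. Thus, within each of the three types, local and strongly local mechanisms that guarantee a PNE have the same infimum of the pure price of anarchy. We assume no anonymity, symmetry, monotonicity, continuity or independence of irrelevant alternatives.

The proof has two steps. In Section~\ref{sec:restricted} we show that machines can be taken away from the jobs without the policies noticing. To do so we fill these machines with other jobs, in an exact equilibrium whose cost is shared among many copies of the instance. In Section~\ref{sec:reduction} we hide an instance inside a much larger one, in which the processing times on other machines carry no usable information, and take the surplus machines away.

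In Section~\ref{sec:four} we deduce that every sequential local mechanism has price of anarchy at least $4$, already for unit jobs. We then show that the bound of $4$ for Smith's rule is tight on related machines without eligibility constraints, even for the best PNE. This answers the weighted case of a question stated by Kashaev~\cite{Kashaev}. Table~\ref{tab:results} lists the results.

\begin{table}[htbp]
\centering
\begin{tabular}{|l||c|c|}
\hline
Question & Previously & This paper\\
\hline\hline
Best $\PPoA$ with a guaranteed PNE & local $\le$ strongly local & equality\\
\hline
Best $\PoA$ of a sequential local mechanism & at most $4$ \cite{Cole} & $4$\\
\hline
$\PoA$ of Smith's rule on related machines & in $[e/(e-1),\,4]$ \cite{HU,CQ} & $4$\\
\hline
\end{tabular}
\caption{Bounds for the weighted sum of completion times.}
\label{tab:results}
\end{table}

\subsection{Related Work}

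Christodoulou et al.~\cite{CKN} introduced coordination mechanisms, and Immorlica et al.~\cite{ILMS} analyzed the makespan of several natural policies. Azar et al.~\cite{Azar} proved the separation mentioned above. Caragiannis~\cite{Car} and Caragiannis and Fanelli~\cite{CF} gave further local mechanisms for the makespan, and Abed and Huang~\cite{AH} proved a lower bound that allows preemption.

For the weighted sum of completion times, Correa and Queyranne~\cite{CQ} showed that Smith's rule has price of anarchy $4$ on related machines with eligibility constraints. The work closest to ours is that of Cole et al.~\cite{Cole}. They extended the upper bound to unrelated machines, including mixed equilibria, and proved a lower bound of $4$ for sequential \emph{strongly local} mechanisms. They also gave a deterministic and a randomized strongly local mechanism that guarantee a PNE, with ratios at most $(3+\sqrt5)/2$ and $32/15$. These results were extended to players with several jobs \cite{ACH}, to release dates \cite{BIKM}, and to congestion games \cite{Kashaev}. For related machines and equal weights, Hoeksma and Uetz~\cite{HU} placed the price of anarchy of Smith's rule between $e/(e-1)$ and $2$, and Berger et al.~\cite{BRS} improved the upper bound for each fixed $m$.

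Several of our tools are known. Using Ramsey's theorem to make a local rule depend only on the order of IDs is a technique of Naor and Stockmeyer~\cite{NS}, among others. Christodoulou and Sgouritsa~\cite{CS} used Ramsey arguments against cost-sharing protocols. We also use the structural Ramsey theorem of Ne\v{s}et\v{r}il and R\"odl~\cite{NR} and of Abramson and Harrington~\cite{AbH}. The load profile in Section~\ref{sec:four} is a variant of those in \cite{CFKKM,CQ,Cole}. The idea of replacing strategy restrictions by geometrically scaled sizes and speeds appears in the work of Bhawalkar et al.~\cite{BGR} on weighted congestion games.

\section{Equilibria of Restricted Games}\label{sec:restricted}

In this section we show that a local mechanism keeps its guarantee when the jobs are barred from some machines without the policies being told.

A \emph{pattern} $U$ consists of a finite linearly ordered set of jobs and a finite linearly ordered set of machines, with weights and processing times as in an instance. Isomorphisms of patterns preserve the orders and the data. A \emph{realization} of $U$ is an instance obtained by giving the jobs increasing IDs and the machines increasing indices in some $[m]$. No job is eligible on the remaining machines of $[m]$.

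A \emph{subpattern} $V$ of $U$ is a pattern induced by some of the jobs and some of the machines of $U$. It is \emph{full} if it contains every machine of $U$ on which one of its jobs is eligible. Given a realization of $U$, the \emph{restricted game} on $V$ is played by the jobs of $V$, which may choose only machines of $V$. Costs are computed in the realization of $U$, so the policies still see the processing times on the barred machines. By $\OPT(V)$ we mean the optimum of the jobs of $V$ on the machines of $V$.

\begin{theorem}\label{thm:restricted}
Let $\M$ be a local mechanism satisfying (a) or (b). For every pattern $U$ and every $\delta>0$ there is a realization of $U$ such that, for every subpattern $V$, every PNE of the restricted game on $V$ has social cost at most $(R+\delta)\OPT(V)$. In case (b), each of these games has a PNE.
\end{theorem}

\begin{proof}
In this proof an \emph{equilibrium} is a mixed Nash equilibrium in case (a) and a PNE in case (b). In both cases every instance has an equilibrium, and every equilibrium costs at most $R$ times the optimum.

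We first remove the dependence on the actual IDs and indices. A \emph{test} on a pattern is a property that a realization of that pattern may or may not have. We use the following tests, for all patterns and all choices of the jobs, job sets and machines involved.
\begin{enumerate}
\item[(T1)] $c_i(j,S)\le q$, where $q$ is rational.
\item[(T2)] $c_i(j,S)\le c_{i'}(j,S')$.
\item[(T3)] The instance without job $j$ has an equilibrium against which $j$ has expected cost more than $T$ on each of its eligible machines other than $u$. Here $T\in\N$.
\end{enumerate}
Up to isomorphism there are countably many tests. A \emph{stage} is a triple $(m,X,Y)$ with $X\subset\N$ finite and $Y\subseteq[m]$. A realization is \emph{in} this stage if it has $m$ machines and places the jobs of the pattern in $X$ and its machines in $Y$.

\begin{claim}\label{cl:stages}
There is a sequence of stages $(m_t,X_t,Y_t)$ with $|X_t|,|Y_t|\to\infty$ such that each test either holds for all realizations in all sufficiently late stages, or fails for all of them.
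\end{claim}
\begin{proof}
Enumerate the tests. For fixed $m$, a test on a pattern with $a$ jobs and $b$ machines is a $2$-coloring of the pairs formed by an $a$-subset of $\N$ and a $b$-subset of $[m]$. The product Ramsey theorem \cite{GRS} states that, for all $a,b,s$, any such coloring on two sufficiently large ground sets is constant on some two $s$-element subsets of them. Applying it $t$ times, with $m_t$ large enough, gives $t$-element sets $X_t,Y_t$ on which each of the first $t$ tests is constant. Pass to a diagonal subsequence along which the outcome of each test stabilizes.
\end{proof}

We say that a statement about the realizations of a pattern holds \emph{eventually} if it holds for all realizations in all sufficiently late stages. By (T1), each cost $c_i(j,S)$ in a pattern converges to a \emph{limit cost} $\bar c_i(j,S)\le\infty$, whichever realizations are chosen in the stages. Limit costs also satisfy \eqref{eq:few}. By (T2), the set of PNE of each restricted game is eventually a fixed set of profiles.

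Locality enters as follows. A realization of a pattern induces a realization of each full subpattern, in the same stage and with the same costs. Therefore isomorphic full subpatterns have the same limit costs and the same eventual properties, whichever patterns contain them.

We use two operations. To \emph{glue} patterns along a common subpattern, take their union, extend their orders to linear orders, and make all unspecified job--machine pairs ineligible. To \emph{clone} a job or a machine $n$ times, replace it by $n$ consecutive elements numbered $1,\dots,n$. For a set $D$ of machines of $U$, let $U[n,D]$ be obtained by cloning $n$ times every job and every machine outside $D$. Its $\ell$-th \emph{copy} consists of $D$ and the $\ell$-th clones. Each copy carries the data of $U$, and its jobs are eligible nowhere else. Thus each copy is a full subpattern isomorphic to $U$. Below, $p$ and $w$ denote the smallest processing time and the smallest weight in the pattern at hand.

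\begin{claim}\label{cl:finite}
All limit costs are finite. In case (b), every restricted game eventually has a PNE.
\end{claim}
\begin{proof}
Let $V$ be a subpattern of a pattern $U$. By passing to a full subpattern we may assume that $V$ contains all jobs of $U$. Let $D$ be the set of machines outside $V$, and put $K=\OPT(V)$ and $T=2RK/w$. Fix $n>4T|D|/p$ and realize $U[n,D]$ in any sufficiently late stage.

The optimum of this instance is at most $nK$. Hence some pure profile in the support of an equilibrium costs at most $RnK$. At least $n/2$ copies contribute at most $2RK$ each, and all their jobs have cost at most $T$. By \eqref{eq:few}, at most $2T|D|/p<n/2$ such jobs are on $D$. So one of these copies has no job on $D$. This copy is a realization of $U$ in which the restricted game on $V$ has a profile of social cost at most $2RK$.

In case (b) this profile is a PNE of the restricted game, so the eventual set of PNE is nonempty. In both cases, taking for $V$ the jobs of $S$ and the single machine $i$ gives $\bar c_i(j,S)<\infty$.
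\end{proof}

The next claim keeps one job on a prescribed machine by congesting all its other machines.

\begin{claim}\label{cl:pin}
Let $A$ be a pattern with a single job $j$, eligible on all its machines. Let $u$ be one of these machines and let $T\in\N$. There is a pattern $\Gamma$ containing $A$ as a full subpattern such that no other job is eligible on $u$, and the test (T3) for $j,u,T$ holds eventually.
\end{claim}
\begin{proof}
Let $A$ have $k$ machines, put $\beta=8T/p$, and fix $n>6\beta k$. Define a pattern $H$ as follows. Each machine $i$ of $A$ has clones $i^1,\dots,i^n$. There are $n^2$ jobs $(a,b)\in[n]^2$, ordered lexicographically. Job $(a,b)$ has the weight and processing times of $j$, and is eligible on $u^b$ and on the machines $i^a$ with $i\ne u$.

Obtain $\Gamma_{ab}$ from $H$ by inserting the job $j$ directly after $(a,b)$ and the machine $u$ directly after $u^b$. Job $j$ is eligible on $u$ and on the machines $i^a$ with $i\ne u$, and we identify this full subpattern with $A$. We show that some $\Gamma_{ab}$ has the required property.

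In every late stage, realize $H$ using only every second element of $X_t$ and of $Y_t$, so that the realization extends to each $\Gamma_{ab}$. Let $\tau_t$ be an equilibrium of this realization. Along a subsequence, $\tau_t$ converges to a profile $\tau$ of independent mixed strategies. As the limit costs are finite, $\tau$ is a Nash equilibrium of $H$ for the limit costs. All probabilities below refer to $\tau$.

Fix $i\ne u$. The jobs of $\Gamma_{ab}$ eligible on $i^a$ are $(a,1),\dots,(a,n)$ and $j$. They share all their machines except for one private version of $u$ each, and these private machines are ordered like the jobs. So all sets of $r$ of these jobs span isomorphic full subpatterns. When such a set is on $i^a$, the limit cost of its $x$-th job is therefore a number $f_i(r,x)$ that depends only on $i,r,x$. Let $S_i^a$ be the random set of jobs on $i^a$. The limit cost of $j$ on joining $i^a$ in $\Gamma_{ab}$ is
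\[
Z_i^{ab}=f_i\bigl(|S_i^a|+1,\ 1+|\{b'\le b:(a,b')\in S_i^a\}|\bigr).
\]
Call $(a,b)$ \emph{bad} if one of the following holds.
\begin{enumerate}
\item The expected limit cost of job $(a,b)$ under $\tau$ is at most $2T$.
\item For some $i\ne u$, we have $\Pr[(a,b)\in S_i^a\text{ and }Z_i^{ab}\le 4T]\ge 1/4$.
\end{enumerate}
A job of the first kind has limit cost at most $4T$ with probability at least $1/2$. By \eqref{eq:few}, each of the $kn$ machines of $H$ holds at most $\beta$ jobs of limit cost at most $4T$. So there are at most $2\beta kn$ pairs of the first kind.

For the second kind, fix $i$, $a$ and the value of $S_i^a$. Distinct members $(a,b)$ of $S_i^a$ give distinct second arguments of $f_i$. By \eqref{eq:few}, at most $\beta$ of them have $Z_i^{ab}\le4T$. The probabilities in the second condition thus sum to at most $\beta$ over $b$, and there are at most $4\beta kn$ pairs of the second kind. Since $n^2>6\beta kn$, some pair $(a,b)$ is not bad.

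For this pair we have $\mathbb{E}[Z_i^{ab}]>T$ for every $i\ne u$. To see this, we distinguish two cases. If $\Pr[(a,b)\in S_i^a]\ge1/2$, then $\Pr[Z_i^{ab}>4T]>1/4$, which suffices. Otherwise the event $(a,b)\notin S_i^a$ has probability more than $1/2$. On this event, $Z_i^{ab}$ equals the limit cost that job $(a,b)$ would have after moving to $i^a$. The other jobs choose independently of $(a,b)$, so the conditional expectation of $Z_i^{ab}$ is the expected cost of this deviation. It exceeds $2T$, because $\tau$ is a Nash equilibrium and $(a,b)$ is not bad.

These inequalities are strict, so they hold for $\tau_t$ and the actual costs in infinitely many stages. By Claim~\ref{cl:stages}, (T3) holds eventually for $\Gamma=\Gamma_{ab}$.
\end{proof}

We now use such jobs to close one machine to all the jobs of a pattern.

\begin{claim}\label{cl:block}
Let $u$ be a machine of a pattern $U$ and let $T>0$. There is a pattern $U_u$ containing $U$ as a full subpattern, and a set $Q$ of its additional jobs, such that:
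\begin{enumerate}
\item the additional jobs are eligible on no machine of $U$ other than $u$;
\item $\bar c_u(j,Q\cup\{j\})>T$ for every job $j$ of $U$ that is eligible on $u$;
\item eventually, the instance formed by the additional jobs has an equilibrium in which the set of jobs on $u$ is $Q$ with probability one.
\end{enumerate}
\end{claim}
\begin{proof}
Let $j_1,\dots,j_r$ be the jobs eligible on $u$. If $r=0$, nothing needs to be added. Otherwise fix $n>2Tr/p$ and consider $U[n,\{u\}]$. For $z\in[r]^n$, let $S_z$ contain the $\ell$-th clone of $j_{z_\ell}$ for each $\ell\in[n]$. Choose $z$ and $\ell$ independently and uniformly at random. By \eqref{eq:few}, when $S_z$ is on $u$, its member from copy $\ell$ has limit cost at most $T$ with probability at most $2T/(pn)<1/r$. So we can fix $\ell$ and $(z_{\ell'})_{\ell'\ne\ell}$ such that this limit cost exceeds $T$ for all $r$ values of $z_\ell$.

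Identify copy $\ell$ with $U$. From each other copy keep only the selected job and the machines on which it is eligible. Let $Q$ be the set of these $n-1$ jobs. Then the second property holds.

Choose an integer $T'>\bar c_u(g,Q)$ for all $g\in Q$. For each $g\in Q$, apply Claim~\ref{cl:pin} to $g$, $u$ and $T'$, and glue on the resulting pattern $\Gamma_g$ along $g$ and its machines. Each $\Gamma_g$ is a full subpattern of the result, and the first property holds.

In a late stage, place $Q$ on $u$ and let the other jobs of each $\Gamma_g$ play the equilibrium given by (T3). These other jobs meet no job of $Q$, and no job of another $\Gamma_{g'}$, on any machine that they can use. So they are best responding. A job of $Q$ has cost less than $T'$ on $u$ and expected cost more than $T'$ elsewhere. This proves the third property.
\end{proof}

To complete the proof of the theorem, let $V$ be a subpattern of $U$. As before, we may assume that $V$ contains all jobs of $U$, and we let $D$ be the set of machines outside $V$. Let $\sigma$ belong to the eventual set of PNE of the restricted game on $V$. Let $\bar C$ be its social cost under the limit costs, and let $T$ exceed the limit cost of every job in $\sigma$.

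Glue the patterns $U_u$, $u\in D$, of Claim~\ref{cl:block} along $U$, and call the result $U^+$. Its additional jobs use no machine of $V$. Let $K_0$ be their optimal cost. Now clone the jobs and machines of $V$, and nothing else, $n$ times. Give the clones their original data, so that for each $\ell$ the $\ell$-th clones and the uncloned elements form a full subpattern isomorphic to $U^+$.

Realize this pattern in a late stage. Let each of the $n$ copies of $V$ play $\sigma$, and let the additional jobs of each $U_u$ play the equilibrium of Claim~\ref{cl:block}. The additional jobs of different $U_u$ have no machine in common, so they are all best responding. A cloned job cannot gain within its copy of $V$, since $\sigma$ is a PNE of the restricted game. It cannot gain on $D$ either, since its cost is less than $T$ and would become more than $T$. Hence the profile is an equilibrium of the whole instance.

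The optimum of this instance is at most $n\OPT(V)+K_0$. Taking the limit over the stages gives
\[
n\bar C\le R\,\bigl(n\OPT(V)+K_0\bigr).
\]
Since $n$ is arbitrary and $K_0$ does not depend on it, $\bar C\le R\cdot\OPT(V)$. There are finitely many choices of $V$ and $\sigma$. Together with Claim~\ref{cl:finite}, this shows that every realization of $U$ in a sufficiently late stage satisfies the theorem.
\end{proof}

\section{Reduction to Strongly Local Mechanisms}\label{sec:reduction}

We turn to the main result. Its proof uses the following theorem, in which substructures are induced.

\begin{theorem}[Ne\v{s}et\v{r}il and R\"odl \cite{NR}, Abramson and Harrington \cite{AbH}]\label{thm:NR}
Let $A$ and $B$ be finite linearly ordered structures in a finite relational language, and let $r\in\N$. There is a finite linearly ordered structure $C$ in this language such that, for every $r$-coloring of the substructures of $C$ isomorphic to $A$, there is a substructure isomorphic to $B$ within which the coloring is constant.
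\end{theorem}

We need it in the following form.

\begin{claim}\label{cl:ramsey}
For every pattern $B$ and $r\in\N$ there is a pattern $U$ such that, for every $r$-coloring of the subpatterns of $U$, there is a subpattern isomorphic to $B$ within which isomorphic subpatterns have the same color.
\end{claim}
\begin{proof}
Encode $B$ as an ordered structure in which the jobs precede the machines. Use a unary relation for the machines, a unary relation for each weight in $B$, and a binary relation for each finite processing time in $B$. Iterate Theorem~\ref{thm:NR}, once for each isomorphism type of subpattern of $B$. This gives a structure $C$ in which a single copy of $B$ can be found that is monochromatic for each of these types.

To obtain $U$ from $C$, keep only the elements that lie in some copy of $B$. A job and a machine that lie in a common copy of $B$ keep their processing time, and all other pairs are ineligible. Every copy of $B$ in $C$ is then a subpattern of $U$ with the same data. A coloring of the subpatterns of $U$ thus colors the relevant substructures inside all copies of $B$. Color the other substructures of $C$ arbitrarily and apply the property of $C$.
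\end{proof}

\begin{theorem}\label{thm:main}
Let $\M$ be a local mechanism satisfying (a) or (b), and let $\epsilon>0$. There is a strongly local mechanism $\M'$ of the same type such that:
\begin{enumerate}
\item[(i)] $\PPoA(\M')\le(1+\epsilon)R$;
\item[(ii)] in case (b), $\M'$ guarantees a PNE;
\item[(iii)] if better-response dynamics always converge under $\M$, then they do so under $\M'$;
\item[(iv)] if $\M$ is sequential, then $\M'$ is order-invariant and $\PPoA(\M')\le R$.
\end{enumerate}
\end{theorem}

\begin{proof}
A \emph{view} $e$ consists of a machine index $i$, a finite set $S$ of job IDs, a weight $w_l$ and a finite processing time $p_{il}$ for each $l\in S$, and a distinguished job $j\in S$. A strongly local mechanism assigns a completion time to each view. There are countably many views. Two views are \emph{similar} if they differ only in $i$ and by an order-preserving renaming of the jobs. Let $b(e)$ be $(R+1)/w_j$ times the optimal cost of $S$ on the single machine $i$.

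Write $W$ and $P$ as increasing unions of nonempty finite sets $W_k$ and $P_k$. A view or an instance is \emph{$k$-bounded} if its IDs and machine indices lie in $[k]$, its weights lie in $W_k$, and its finite processing times lie in $P_k$. We first construct a mechanism for $k$-bounded instances.

\begin{claim}\label{cl:bounded}
For every $k$ there is an assignment $c^k$ of completion times to the $k$-bounded views, of the same type as $\M$, such that:
\begin{enumerate}
\item $c^k(e)\le b(e)$, and $|c^k(e)-c^k(e')|\le1/k$ whenever $e$ and $e'$ are similar;
\item under $c^k$, every PNE of a $k$-bounded instance $G$ has social cost at most $(R+\frac1k)\OPT(G)+\frac1k\sum_jw_j$;
\item statements (ii) and (iii) hold for $c^k$ on $k$-bounded instances.
\end{enumerate}
\end{claim}
\begin{proof}
Let $B$ be the pattern with jobs $(j,w)\in[k]\times W_k$ and machines
\[
(i,h,v)\in[k]\times\{1,2,3\}\times(P_k\cup\{\infty\})^k,
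\]
both ordered lexicographically. Job $(j,w)$ has weight $w$, and its processing time on $(i,h,v)$ is $v_j$.

Given any pattern $U$, realize it as in Theorem~\ref{thm:restricted} with $\delta=1/k$. We color those subpatterns of $U$ that are isomorphic to a subpattern of $B$ and have one or two machines, naming their jobs by their ranks.
\begin{itemize}
\item A subpattern with one machine $\alpha$ and job set $S$ has color $(\lfloor k\,c_\alpha(j,S)\rfloor)_{j\in S}$.
\item The color of a subpattern with machines $\alpha<\alpha'$ lists the signs ($-$, $0$ or $+$) of $c_\alpha(j,S)-c_{\alpha'}(j,S')$. Here $S$ and $S'$ range over the sets of its jobs eligible on $\alpha$ and $\alpha'$ respectively, and $j\in S\cap S'$.
\end{itemize}
All other subpatterns get a default color. The only profile of a restricted game on one machine is a PNE, so Theorem~\ref{thm:restricted} bounds the costs in the first kind of color. The number of colors is therefore bounded independently of $U$. Choose $U$ by Claim~\ref{cl:ramsey}, and identify $B$ with a copy in which isomorphic subpatterns have the same color.

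Let $e$ be a $k$-bounded view with machine $i$, job set $S$ and distinguished job $j$. A vector $v$ is \emph{consistent} with $e$ if $v_l=p_{il}$ for all $l\in S$. For such $v$, let $g(e,h,v)$ be the cost of $(j,w_j)$ when the jobs $(l,w_l)$, $l\in S$, are on machine $(i,h,v)$. Let $v^e$ be the consistent vector that equals $\infty$ outside $S$, and define
\[
c^k(e)=g(e,2,v^e).
\]
The vector $v^e$ does not depend on the distinguished job. So the completion times of $S$ under $c^k$ are those of an actual schedule of $\M$, and $c^k$ has the same type. Theorem~\ref{thm:restricted} gives $c^k(e)\le b(e)$. The colors of the first kind give the bound for similar views, and also
\begin{equation}\label{eq:close}
|c^k(e)-g(e,2,v)|\le1/k\qquad\text{for every $v$ consistent with $e$.}
\end{equation}

Closeness of the costs does not suffice to preserve equilibria, so we show that comparisons are preserved exactly. Let $e$ and $e'$ be views from one $k$-bounded instance, with the same distinguished job, machines $i\ne i'$, and job sets $S$ and $S'$. We assert that the sign of
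\begin{equation}\label{eq:sign}
g(e,2,v)-g(e',2,v')
\end{equation}
does not depend on the consistent vectors $v$ and $v'$. Let $\tilde v$ also be consistent with $e$. The machines $(i,1,v)<(i,2,\tilde v)<(i,3,v)$ have the same processing times for $S$. Together with $S$, the first two and the last two form isomorphic subpatterns. Hence $g(e,2,\tilde v)$ lies weakly between $g(e,1,v)$ and $g(e,3,v)$.

Since $i\ne i'$, the three subpatterns with jobs $S\cup S'$ and machines $(i,h,v)$ and $(i',2,v')$, for $h=1,2,3$, are also isomorphic. So the three differences $g(e,h,v)-g(e',2,v')$ have a common sign. The difference $g(e,2,\tilde v)-g(e',2,v')$ lies between two of them and has this sign too. The same argument applies to $v'$, which proves the assertion.

A $k$-bounded instance $G$ is isomorphic to the subpattern $V$ of $B$ with jobs $(j,w_j)$, $j\in N$, and machines $(i,2,v^i)$, $i\in[m]$. Here $v^i_l=p_{il}$ for $l\in N$, and $v^i_l=\infty$ otherwise. The vector $v^i$ is consistent with every view of $G$ on machine $i$. By the assertion about \eqref{eq:sign}, the game induced by $c^k$ on $G$ has exactly the same improving moves as the restricted game on $V$. Theorem~\ref{thm:restricted} and \eqref{eq:close} now give the second property and statement (ii). Finally, an improving move in the restricted game is also an improving move under $\M$ in the instance formed by the jobs of $V$ with their full vectors. This gives statement (iii).
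\end{proof}

It remains to combine the functions $c^k$ into one mechanism. Pass to a diagonal subsequence along which $c^k(e)$ converges to a limit $c^\infty(e)$ for every view $e$, and the sign of $c^k(e)-c^k(e')$ stabilizes for every pair of views. Write $e\prec e'$ if this sign stabilizes to $-$. Note that $c^\infty(e)>0$, as it is at least the processing time of the distinguished job.

Taking the limit may create new ties, and with them new equilibria. We restore the strict comparisons by small delays. Enumerate the views as $e_1,e_2,\dots$ and define $\M'$ by
\[
c'(e)=c^\infty(e)\Bigl(1+\epsilon\sum_{r:\,e_r\prec e}2^{-r}\Bigr).
\]
If $e\prec e'$, then $c^\infty(e)\le c^\infty(e')$ and the sum is strictly larger for $e'$, so $c'(e)<c'(e')$. If the sign stabilizes to $0$, then $c'(e)=c'(e')$. Hence, on any fixed instance, $c'$ has the same improving moves as $c^k$ for all large $k$ in the subsequence. This proves (ii) and (iii). Letting $k\to\infty$ in Claim~\ref{cl:bounded}, and using $c'\le(1+\epsilon)c^\infty$, proves (i). The conditions that define deterministic and randomized mechanisms are preserved by limits and by increasing the completion times, so $\M'$ has the required type in these two cases.

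If $\M$ is sequential, we take $c'=c^\infty$ instead. Each $c^k(e)$ is then a sum of some of the processing times in $e$, so it equals $c^\infty(e)$ for all large $k$ in the subsequence. Thus $\M'$ is sequential, and (i)--(iii) hold with $\epsilon=0$. Similar views have equal limits by Claim~\ref{cl:bounded}, which proves (iv).
\end{proof}

\section{Equilibrium Inefficiency of Sequential Mechanisms}\label{sec:four}

Smith's rule, with ties broken by ID, is sequential and strongly local, and its price of anarchy on unrelated machines is at most $4$ \cite{Cole}. In this section we show that no sequential local mechanism does better, and that Smith's rule itself does no better on related machines.

Both proofs use the same numbers. For an integer $L\ge2$ let $\Lambda=2^L(L+2)!$, and put
\[
A_r=\frac{\Lambda}{r(r+1)},\qquad a_r=A_r-A_{r+1},\qquad y_r=\lceil r/2\rceil\qquad(1\le r\le L),
\]
where $A_{L+1}=0$. Also put $a_0=A_1$ and $y_0=1$. All $A_r$ and $a_r$ are multiples of $2^L$. For $1\le r<L$ we have $a_r=2\Lambda/(r(r+1)(r+2))$, and hence
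\begin{equation}\label{eq:fit}
A_{r+1}\le y_ra_r\qquad(0\le r<L).
\end{equation}
Define
\begin{align*}
F&=\sum_{r=0}^{L-1}rA_{r+1}=\Lambda\,(\ln L-O(1)),\\
F^*&=\sum_{r=0}^{L-1}a_r\frac{y_r(y_r+1)}2
\le\frac\Lambda2+\Lambda\sum_{r=1}^{L-1}\frac{r+3}{4r(r+2)}
=\Lambda\Bigl(\frac{\ln L}4+O(1)\Bigr).
\end{align*}
Thus $F/F^*\ge4-o(1)$ as $L\to\infty$.

We begin with local mechanisms. A sequential mechanism \emph{uses priority lists} if, in every instance, each machine has a single linear order of the jobs by which it sequences every set.

\begin{theorem}\label{thm:four}
Every sequential local mechanism has price of anarchy at least $4$, even for unit jobs. If it uses priority lists, then its pure price of anarchy is also at least $4$.
\end{theorem}

\begin{proof}
Take $W=P=\{1\}$. Priority lists then guarantee a PNE, by the greedy algorithm for unit jobs of Ravindran Vijayalakshmi et al.~\cite{RST} (see also \cite{CQ}), which extends to eligibility constraints. In round $t=1,2,\dots$, each machine in turn takes the first unassigned eligible job on its list, if there is one. A job assigned in round $t$ has cost $t$. On any other machine where it is eligible, it would follow the $t-1$ jobs taken there in earlier rounds, so it cannot gain.

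By Theorem~\ref{thm:main}(iv), both statements follow if every order-invariant sequential mechanism has pure price of anarchy at least $4$ for unit jobs. This is a case of the strongly local lower bound of Cole et al.~\cite{Cole}. We include a short proof.

Such a mechanism is given by permutations $\pi_r$ of $[r]$: among $r$ jobs, the one with the $x$-th smallest ID completes at time $\pi_r(x)$. Let $x_r=\pi_{r+1}^{-1}(r+1)$ be the rank that is processed last among $r+1$ jobs.

Take $a_q$ machines of \emph{level} $q$ for $0\le q\le L$. Each machine of level $q$ is the \emph{home} of $q$ jobs, with ranks $1,\dots,q$. The job of rank $x$ is given the \emph{time} $\pi_q(x)$. Exactly $A_{r+1}$ jobs have time $r+1$. By \eqref{eq:fit}, we can give each of them a \emph{spare} machine of level $r$, using each such machine at most $y_r$ times.

Now take $n$ copies of these jobs and machines. Consider copy $z$ of a job with rank $x$ and time $r+1$. It is eligible on copy $z$ of its home, on copy $z'=z+x-x_r$ of its spare machine if $z'\in[n]$, and nowhere else. Give it the key
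\[
z+x-\frac{r+1}{L+1}\;=\;z'+x_r-\frac{r+1}{L+1},
\]
and assign IDs in increasing order of keys, breaking ties arbitrarily.

Let every job choose its home. On each machine the keys increase with the ranks, so each job completes at its given time, and the social cost is at least $nF$. Suppose that the job above moves to its spare machine. The $r$ jobs there have times at most $r$. Those of rank less than $x_r$ therefore have smaller keys than the newcomer, and the others have larger keys. The newcomer has rank $x_r$ among the $r+1$ jobs, and it again completes at time $r+1$. So the profile is a PNE.

For comparison, send every job that has a spare machine there, and process the remaining jobs last on their homes. Since $|x-x_r|<L$, the remaining jobs belong to at most $2L$ copies, and each of them completes by time $2L$. The cost is at most $nF^*$ plus a term independent of $n$. Letting $n\to\infty$ and then $L\to\infty$ gives the bound.
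\end{proof}

We turn to related machines, where job $j$ has a size $p_j$, machine $i$ has a speed $s_i$, and $p_{ij}=p_j/s_i$ for all pairs. Smith's rule is then a global priority list, so assigning the jobs greedily in this order yields a PNE. The \emph{price of stability} is the supremum over instances of the cost of the best PNE divided by the optimum.

\begin{theorem}\label{thm:related}
On related machines, the price of anarchy, the pure price of anarchy and the price of stability of Smith's rule are all equal to $4$.
\end{theorem}

\begin{proof}
The upper bound is that of \cite{CQ,Cole}. For the lower bound, fix a rational $0<\delta<2^{-L}/L^2$ and put $\theta_q=1+\delta(L-q)$. For $0\le q\le L$ there are $a_q/2^q$ machines of \emph{level} $q$, with speed $2^q/\theta_q$. For $0\le r<L$ there are $A_{r+1}/2^r$ jobs of \emph{class} $r$, with size $2^r$ and weight $2^r\theta_r$. Smith's rule processes the classes in increasing order.

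We show by induction on $r$ that, in every PNE, a machine of level $q$ holds $2^{q-r}$ jobs of class $r$ if $q>r$, and none otherwise. Assume this for the classes below $r$. Then the $t$-th job of class $r$ on a machine of level $q$ completes at time
\[
\theta_q\bigl(\min\{q,r\}+t\,2^{r-q}\bigr).
\]
Call this position \emph{early} if $q>r$ and $t\le2^{q-r}$. An early position completes by time $\theta_{r+1}(r+1)$, and every other position completes strictly later. Indeed, for $q\le r$ the time is at least $\theta_q(q+2^{r-q})\ge\theta_r(r+1)$. For $q>r$ and $t>2^{q-r}$ it is at least $r+1+2^{-L}>\theta_{r+1}(r+1)$.

There are $\sum_{q>r}a_q/2^r=A_{r+1}/2^r$ early positions, exactly as many as there are jobs of class $r$. If one of these jobs were not in an early position, some machine would have a free early position, and the job would gain by moving to that machine. This completes the induction.

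Class $r$ has total weight at least $A_{r+1}$, and its jobs complete after time $r$. So every PNE costs at least $F$. On the other hand, by \eqref{eq:fit} we can place class $r$ on the machines of level $r$, with at most $y_r$ jobs per machine. This schedule costs at most $\theta_0^2F^*$. As $L\to\infty$ we have $\theta_0\to1$, and the ratio is at least $4-o(1)$.
\end{proof}

\section{Conclusion and Open Problems}

For the weighted sum of completion times, a machine gains nothing in the worst case from knowing how its jobs would perform elsewhere. Among sequential local mechanisms Smith's rule is optimal, and its ratio of $4$ is already attained on related machines. The contrast with the makespan has two sources. Our bounds are uniform in the number of machines, and a sum objective lets the cost of closing machines be shared among many copies of an instance.

Several questions remain.
\begin{itemize}
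\item We have not determined the best ratios of deterministic and of randomized mechanisms that guarantee a PNE. By Theorem~\ref{thm:main}, it suffices to find them for strongly local mechanisms.
\item Our reduction is not constructive, and it uses very many machines. How much can local information help when $m$ is fixed?
\item The mechanism $\M'$ is analyzed only for pure equilibria. For deterministic and randomized mechanisms, can a reduction also preserve the price of anarchy over mixed equilibria?
\item Theorem~\ref{thm:related} concerns Smith's rule only. What is the best price of anarchy of a sequential mechanism on related machines?
\end{itemize}

\end{document}
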